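# Gaussian limit laws for joint string complexity, string complexity and the size of suffix trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove central limit theorems, with rates, for three statistics of Markov strings: the number of distinct substrings common to two independent strings, the number of distinct substrings of one string, and the size of its suffix tree. We also obtain asymptotic formulas for the variances. The theorem for joint complexity covers every pair of ergodic sources with exponentially many words in common, and for all such pairs we show that the trie approximation gives the true mean. The variance of the size of a suffix tree depends on the arithmetic of the source. It is asymptotically linear for almost every memoryless source, but for a residual set of binary sources it is not $O(n\log^\beta n)$ for any $\beta<1$.

## 1. Introduction

A *source* is a stationary Markov chain that is irreducible and aperiodic on a set of at least two letters of a finite alphabet $\mathcal A$. Zero transition probabilities are allowed. Let $X,Y$ be independent sources with word probabilities $P(w),Q(w)$, and put
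$$x_w=nP(w),\qquad y_w=nQ(w).$$
Let $N_w$ and $M_w$ count the occurrences of a nonempty word $w$ in $X_1\cdots X_n$ and $Y_1\cdots Y_n$. We study
$$J_n=\#\{w:N_w\ge1,\ M_w\ge1\},\quad I_n=\#\{w:N_w\ge1\},\quad R_n=\#\{w:N_w\ge2\}.$$
These are the *joint string complexity*, the *string complexity*, and the *size* of the uncompressed suffix tree.

Sources of higher order are covered by passing to blocks of letters, which changes the statistics by $O(1)$. Building the tree from $n$ infinite suffixes, as in [6], changes $R_n$ by $O(\text{height}^2)$, which is $O(\log^2n)$ in $L^2$. Neither change affects the results.

### Previous work

Jacquet [2] introduced $J_n$ and studied its mean for memoryless sources. For Markov sources, Jacquet, Milioris and Szpankowski [1] analysed the trie approximation
$$\mu=\mu(n)=\sum_w\big(1-(1-P(w))^n\big)\big(1-(1-Q(w))^n\big).$$
It has order $n$ for equal sources, and typically order $n^\kappa/\sqrt{\log n}$ with $\kappa<1$ for different ones. They proved $\mathbb EJ_n=\mu+O(n^\epsilon)$ for some $\epsilon\in[1/2,1)$. This does not determine the mean when $\kappa\le1/2$, as in their natural-language examples. They proposed $J_n$ as a test statistic, but did not study its fluctuations.

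The mean of $I_n$ was studied by Janson, Lonardi and Szpankowski [3]. Estimating its variance is posed as an open question by Godbole [4]. The mean of $R_n$ is due to Jacquet and Szpankowski [5, 6].

Second moments have been studied for words of a single length, by Rahmann and Rivals [8] and by Gaither and Ward [7]. Limit laws are known for tries built from independent strings; see Janson [9]. I know of no earlier variance asymptotics or limit law for $J_n$, $I_n$ or $R_n$.

### Results

Write $d_W(F)$ for the Wasserstein distance from $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ to the standard normal law. Constants $c,C,\delta>0$ do not depend on $n$, which is always large.

Consider the graph of transitions allowed by both sources. A letter is *branching* if this graph has two distinct closed walks of equal length starting at that letter. Such a letter exists if $P=Q$, or if both transition matrices are positive. If none exists, $\mathbb EJ_n$ is at most polylogarithmic (Section 2).

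**Theorem 1.** If there is a branching letter, then $\mu\ge n^c$ and:

- (a) $\mathbb EJ_n=\mu\,(1+O(n^{-\delta}))$, and $J_n/\mu\to1$ almost surely;
- (b) $c\mu\le\operatorname{Var}J_n\le C\mu\log^4n$;
- (c) $d_W(J_n)\le C\mu^{-1/2}\log^9n$.

An *overlap* is a word $z$ with an ordered pair of intersecting intervals of positions that together cover $z$. We write $w,w'$ for the subwords on these intervals, and $\sum_{\mathcal O}$ for a sum over all overlaps. The case $w=w'=z$ is included.

**Theorem 2.** Let $P\ne Q$ have positive transition matrices on $\mathcal A$. Let $\lambda(s,t)$ be the spectral radius of $\mathbf P(s,t)=[P(u,v)^sQ(u,v)^t]_{u,v}$. Let $(a,b)$ minimize $s+t$ subject to $\lambda(s,t)=1$, and put $\kappa=a+b$. Then
$$\operatorname{Var}J_n\asymp\mathbb EJ_n\asymp n^\kappa/\sqrt{\log n}.$$
With $\Pi(x,x',t)=1-e^{-x}-e^{-x'}+e^{t-x-x'}$,
$$\operatorname{Var}J_n\sim\sum_{\mathcal O}\Big[\Pi(x_w,x_{w'},x_z)\Pi(y_w,y_{w'},y_z)-\Pi(x_w,x_{w'},0)\Pi(y_w,y_{w'},0)\Big].\tag{1}$$
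In the nonlattice case, where $\mathbf P(a+i\omega_1,b+i\omega_2)$ has eigenvalue $1$ for no real $\omega\ne0$, the variance is asymptotic to a constant times $n^\kappa/\sqrt{\log n}$.

For $P=Q$ we treat all statistics
$$F=\sum_w\phi(N_w,M_w),$$
where $\phi(0,0)=0$, $\phi(i,j)=\phi(i\wedge r,j\wedge r)$ for some fixed $r$, and $\phi(\cdot,r)$ is not constant. These include $J_n$, $I_n$ and $R_n$.

Let $f(x,y)$ be the mean of $\phi$ at independent Poisson variables with means $x,y$. For $e=1,2$ put $g_e(x)=(\partial_ef)(x,x)$, and define
$$W_i^e=\sum_{k\ge1}\big[g_e(nP(X_i\cdots X_{i+k-1}))-g_e(0)\big],\qquad v(n)=\sum_{e=1}^2\sum_{i\in\mathbb Z}\operatorname{Cov}(W_0^e,W_i^e).$$
Let $\mathrm{Po}(x,x',t)$ be the law of $(Z_0+Z_1,Z_0+Z_2)$, where the $Z_i$ are independent Poisson variables with means $t,x-t,x'-t$. For independent pairs $(N,N')$ and $(M,M')$ with this law, put
$$\Theta(x,x',t)=\operatorname{Cov}\big(\phi(N,M),\phi(N',M')\big)-t\sum_eg_e(x)g_e(x').$$
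Finally, let $h$ be the entropy rate and $\sigma^2=\lim k^{-1}\operatorname{Var}\log P(X_1\cdots X_k)$.

**Theorem 3.** If $P=Q$, then $\operatorname{Var}F\ge cn$, $d_W(F)\le Cn^{-1/2}\log^9n$, and
$$\operatorname{Var}F=n\,v(n)+\sum_{\mathcal O}\Theta(x_w,x_{w'},x_z)+o(n).\tag{2}$$
The sum over overlaps is $O(n)$, and
$$v(n)=\big(\phi(1,0)^2+\phi(0,1)^2\big)\frac{\sigma^2}{h^4}\log^2n+O(\log^{7/4}n).$$
If the leading coefficient vanishes, then $v(n)=O(\log n)$.

In particular, $\operatorname{Var}I_n\sim\sigma^2h^{-4}n\log^2n$ when $\sigma>0$. The variances of $R_n$ and $J_n$ lie between $cn$ and $Cn\log n$.

**Theorem 4.** Let $P=Q$ be memoryless, with letter probabilities $\pi_v$.

- (a) For the uniform source on $q$ letters, with $x_k=nq^{-k}$,
$$\frac{\operatorname{Var}I_n}{n}=\sum_{k\in\mathbb Z}\frac{e^{x_k}-1-x_k}{x_k}\sum_{i,j\ge0}\nu_{ij}e^{-(q^i+q^j)x_k}+o(1),$$
where $\nu_{ij}=i+j+1$ if $ij=0$, and $\nu_{ij}=2$ otherwise.
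- (b) Let $F$ be $R_n$ or $J_n$. If some ratio $\log\pi_u/\log\pi_v$ is irrational and not a Liouville number, then $\operatorname{Var}F/n$ has a positive finite limit. This covers almost every source. If all the ratios are rational, then $\operatorname{Var}F\asymp n$.
- (c) For a residual set of binary sources, neither $\operatorname{Var}R_n$ nor $\operatorname{Var}J_n$ is $O(n\log^\beta n)$ for any $\beta<1$.

Part (c) separates suffix trees from tries, whose size has variance $O(n)$ for every memoryless source [9]. For tries, Diophantine properties are known to govern the error terms in the mean [12].

The limit laws are centred at the exact means. For different sources with zero transition probabilities, we determine the variance only up to the factor $\log^4n$.

The normal approximation adapts Chatterjee's interaction-graph method [10], combined with coupling from the past [11]. Organizing covariances by overlaps follows Gaither and Ward [7].

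## 2. Preliminaries

Throughout, either $F=J_n$ and there is a branching letter, or $P=Q$ and $F$ is as in Theorem 3. Statements about $X$ also apply to $Y$.

We use the following standard properties of a source. For some $\theta<1$,
$$P(w)\le C\theta^{|w|},\qquad P(uw)\le CP(u)P(w).\tag{3}$$
Adding a letter at either end of a word multiplies its probability by $0$ or by at least $c$. If events $E,E'$ depend respectively on the letters up to time $t$ and from time $t+k$ onward, with $k\ge1$, then
$$|\Pr(E\cap E')-\Pr E\Pr E'|\le C\theta^k\Pr E\Pr E'.\tag{4}$$
Let $P_d(w,w')$ be the probability that $w$ starts at position $0$ and $w'$ at position $d$. Then
$$P_d(w,w')\le CP(w')(\theta^d+P(w))\qquad(d\ge0).\tag{5}$$

By (3), an infinite string has $O(1)$ prefixes with probability in a given dyadic interval. Hence
$$\#\{w:t\le x_w<2t\}\le Cn/t.\tag{6}$$
For fixed $\Lambda\ge1$, let $\mathcal C_\Lambda$ consist of the words with $0<x_w<\Lambda$ that have no proper prefix with this property. This set is prefix-free and has total probability $1$. Its words satisfy $x_w\ge c\Lambda$.

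Put $\mu_w=\min(1,x_w)\min(1,y_w)$, so that $\mu\asymp\sum_w\mu_w$. By (6) and Cauchy–Schwarz, $\mu\le Cn$. If $P=Q$, the set $\mathcal C_1$ shows that $\mu\asymp n$. Concatenating $j$ closed walks at a branching letter gives $2^j$ words with both probabilities at least $c^j$. Thus $\mu\ge n^c$.

**Parameters.** Let $L=\lceil C_0\log n\rceil$, with $C_0$ large enough that $\theta^L\le n^{-30}$. Words longer than $L$ contribute $o(1)$ to $\mu$ and to $\mathbb EJ_n$.

A walk in the common graph that avoids branching letters is determined by its first and last visit to each letter. So there are at most
$$(L+1)^{2|\mathcal A|}\tag{7}$$
such words of length at most $L$. This proves the remark before Theorem 1.

A word of length at most $L$ is *rare for $X$* if $x_w\le L^2$, and *frequent* otherwise. There are at most $n$ frequent words.

For a small fixed $\varepsilon>0$, put
$$\rho=\lceil\varepsilon\log n\rceil,\qquad\ell=\lceil\theta^{-\rho/10}\rceil,\qquad m=\lfloor n/(\ell+2L)\rfloor.$$
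A word of length at most $L$ is *exceptional* if, for some $1\le d\le\rho$, we have $w_i=w_{i+d}$ whenever $\rho<i\le|w|-2\rho$. There are at most $L\rho|\mathcal A|^{4\rho}$ exceptional words. Choose $\varepsilon$ so that this number and $\ell^{10}$ are both at most $\sqrt\mu$. Thus $\ell$ is a small positive power of $n$. We will decrease $\varepsilon$ twice more.

**Blocks.** For $1\le i\le m$, the $i$th block is the set of positions $(i-1)(\ell+2L)+[1,\ell]$. For $|w|\le L$, write $w\in B$ if an occurrence of $w$ in $X$ starts in the block $B$. Put
$$p_w=\Pr(w\in B),\qquad p_{ww'}=\Pr(w,w'\in B),\qquad\gamma_{ww'}=p_{ww'}-p_wp_{w'}.$$
A block contains at most $\ell L$ words. It is *bad* if it contains an exceptional rare word, or if some rare word starts in it twice.

**Lemma 5.** We have $c\min(1,\ell P(w))\le p_w\le\ell P(w)$. If $w$ is rare and not exceptional, then $mp_w=x_w(1+O(L/\ell))$. A block is bad with probability at most $\ell^{-8}$.

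*Proof.* Let $Z$ count the occurrences of $w$ starting in the block. Then $\mathbb EZ=\ell P(w)$, and (5) gives $\mathbb EZ^2\le C\,\mathbb EZ\,(1+\mathbb EZ)$. The second moment inequality gives the first claim.

A nonexceptional word cannot occur twice at distance at most $\rho$. If it is also rare, (5) gives $\mathbb EZ(Z-1)\le C\ell^{-9}P(w)$. The second claim follows from $p_w\ge\mathbb EZ-\mathbb EZ(Z-1)$. Summing over words, a block is bad with probability at most $C\ell^{-9}L+\sqrt\mu\,\ell L^2/n$. ∎

## 3. Normal approximation

Realize $X_t=\Phi_t(X_{t-1})$ using independent random maps, whose values $\Phi_t(v)\sim P(v,\cdot)$ are also independent. Two trajectories meet within a bounded time with positive probability. So, for large $C_0$, the composition $\Phi_t\circ\cdots\circ\Phi_{t-L+1}$ is constant except with probability $O(n^{-30})$.

Let $X_t^*$ be its value if it is constant, and a blank symbol otherwise. Then $X_t^*$ is either $X_t$ or blank. Define $Y^*$ in the same way. Group the maps of each string into *cells* of $L$ consecutive maps. The cells $\eta_1,\eta_2,\ldots$ are independent. An occurrence of a word of length at most $L$ at a given position depends on at most three consecutive cells.

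Call $G=\sum_{|w|\le L}G_w$ *local* if $|G_w|\le C$ and $G_w$ depends only on the positions in $[1,n]$ at which $w$ starts in those of $X^*,Y^*$ for which $w$ is rare. Put $\mathcal S(G)=1+\sum_w\mathbb E|G_w|$.

**Lemma 6.** If $G$ is local, with $\mathcal S=\mathcal S(G)$ and $V=\operatorname{Var}G$, then
$$V\le CL^4\mathcal S,\qquad d_W(G)\le C\Big(\frac{L^8\sqrt{\mathcal S}}{V}+\frac{L^6\mathcal S}{V^{3/2}}\Big).$$

*Proof.* Take four independent copies of every cell. A *hybrid* selects one copy of each. Say that cell $j$ *sees* $w$ if $w$ is rare for the string of that cell and, in some hybrid, starts at a position $t\in[1,n]$ for which $[t-L+1,t+L-1]$ meets the cell. If $j$ does not see $w$, changing the selected copy of $j$ never changes $G_w$.

Every cell sees at most $CL^2$ words. For fixed $w$, the expected number of cells of one string that see $w$ is at most $3\cdot4^3L^2$. These events are independent for cells in one residue class modulo $5$. Chernoff's inequality and a union bound show that the event
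$$\Omega=\{\text{every word is seen by at most }CL^2\text{ cells}\}$$
fails with probability at most $e^{-L^2}$. All quantities below are polynomially bounded, so $\Omega^c$ contributes $o(1)$.

Write $i\sim j$ if $i=j$ or the two cells see a common word. On $\Omega$, this graph has degrees at most $CL^4$. The relation of seeing is invariant under permuting the copies of any cell.

Let $\eta,\eta'$ be the first two copies. Obtain $\eta^j$ from $\eta$ by using $\eta'$ in cell $j$, and $\eta^{[j]}$ by using $\eta'$ in cells $1,\ldots,j$. Put
$$\Delta_j=G(\eta)-G(\eta^j),\qquad\Delta_j'=G(\eta^{[j-1]})-G(\eta^{[j]}).$$
Both are $O(L^2)$, and
$$\Delta_j^2\le CL^2\sum_{w\text{ seen by }j}\big(|G_w(\eta)|+|G_w(\eta^j)|\big).$$
The two parts of this sum have equal expectations by symmetry. Summing over $j$ and using $\Omega$ gives
$$\sum_j\mathbb E\Delta_j^2\le CL^4\mathcal S.\tag{8}$$
The Efron–Stein inequality now gives the variance bound.

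Put $t_j=\frac12\Delta_j\Delta_j'$, $T=\sum_jt_j$ and $\bar G=(G-\mathbb EG)/\sqrt V$. Telescoping and exchanging $\eta_j$ with $\eta_j'$ gives Chatterjee's identity
$$\mathbb E\,\bar G\psi(\bar G)=\frac1{2\sqrt V}\sum_j\mathbb E\,\Delta_j'\big[\psi(\bar G(\eta))-\psi(\bar G(\eta^j))\big].$$
Taking $\psi(x)=x$ shows that $\mathbb ET=V$. Stein's lemma bounds $d_W(G)$ by the supremum of $|\mathbb E[\psi'(\bar G)-\bar G\psi(\bar G)]|$ over $|\psi'|\le1$, $|\psi''|\le2$. Taylor's formula therefore yields
$$d_W(G)\le\frac{\sqrt{\operatorname{Var}T}}V+\frac1{2V^{3/2}}\sum_j\mathbb E\,\Delta_j^2|\Delta_j'|.$$
By (8), the last sum is at most $CL^6\mathcal S$.

To bound $\operatorname{Var}T$, let a superscript $(i)$ indicate that $(\eta_i,\eta_i')$ is replaced by the other two copies. Then $t_j^{(i)}=t_j$ unless $j\sim i$. So on $\Omega$,
$$(T-T^{(i)})^2\le CL^4\sum_{j\sim i}\big(t_j^2+(t_j^{(i)})^2\big).$$
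Efron–Stein, symmetry and the degree bound give
$$\operatorname{Var}T\le CL^8\sum_j\mathbb Et_j^2+o(1)\le CL^{16}\mathcal S.\qquad∎$$

We now define two approximations to $F$, each of the form $\sum_{|w|\le L}\phi(\cdot,\cdot)$. In both, the count of a word in a string for which it is frequent is set equal to $r$. The remaining counts are as follows.

- In $F^*$, count occurrences in $X_1^*\cdots X_n^*$ and $Y_1^*\cdots Y_n^*$.
- In $\tilde F$, take $m$ independent copies of a block for each source, and count the blocks containing the word.

The statistic $F^*$ is local. We have $\mathcal S(J^*)\le C\mu$, and $\mathcal S(F^*)\le CnL$ when $P=Q$.

**Lemma 7.** For a deterministic $c_n$, equal to $0$ for $J_n$, we have $\|F-F^*-c_n\|_2=O(n^{-3})$. Moreover,
$$\big|\sqrt{\operatorname{Var}F}-\sqrt{\operatorname{Var}\tilde F}\big|\le\sqrt\mu\,n^{-\delta},\qquad|\mathbb EJ_n-\mathbb E\tilde J|\le\mu n^{-\delta}.$$

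*Proof.* By (4), the contents of the blocks are within $O(n^{-20})$ of independent in total variation. Outside an event of probability $O(n^{-20})$, the following hold.

- The starred and unstarred strings agree.
- No word of length $L$ occurs twice in the two strings together. This follows from (3), since a repeated occurrence is determined by the letters before it or by the other string.
- Every frequent word occurs at least $r$ times. This follows from Chernoff's inequality, since $mp_w\ge cL^2$.

In that case, the words longer than $L$ contribute a deterministic amount to $F$, and the other words contribute $F^*$. All the statistics are $O(n^2)$, so the first claim follows.

For the same reason, we may compute $\tilde F$ from the blocks of $X^*,Y^*$ with negligible error. Then $G=F^*-\tilde F$ is local. We claim that
$$\mathcal S(G)\le C\mu L^3/\ell.$$
Only $O(nL/\ell)$ positions lie outside the blocks. If $P=Q$, then $G_w\ne0$ requires that $w$ start outside the blocks or in a bad block, and the claim follows from Lemma 5.

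For $J_n$, the event $G_w\ne0$ requires that $w$ be rare for one string, start outside that string's blocks, and have positive count in the other string. For $X$, this has probability at most
$$C(L/\ell)\,x_w\mathbf 1_{\{x_w\le L^2\}}\min(1,y_w)\le C\mu_wL^3/\ell.$$
This proves the claim. Now use Lemma 6 and $|\mathbb EG|\le\mathcal S(G)$. ∎

## 4. The mean and the limit laws

**Proof of Theorem 1(a).** Write $\tilde J=\sum_wA_wA_w'$, where $A_w,A_w'$ indicate a positive count for the two sources. For nonexceptional $w$, Lemma 5 gives
$$\mathbb EA_w=\big(1-(1-P(w))^n\big)(1+O(L/\ell)).$$
For frequent $w$ this is immediate, since $A_w=1$. Exceptional words contribute at most $\sqrt\mu$ to either $\mathbb E\tilde J$ or $\mu$. Lemma 7 gives the formula for the mean.

Lemmas 6 and 7 also give $\operatorname{Var}J_n\le C\mu L^4$. By Borel–Cantelli, $J_n/\mu\to1$ almost surely along $n=k^s$ for a large fixed integer $s$. Both $J_n$ and $\mu(n)$ are nondecreasing, and concavity of $1-(1-p)^n$ gives $\mu(n')/\mu(n)\le(n'/n)^2$ for $n'\ge n$. Hence the whole sequence converges. ∎

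By Lemmas 6 and 7, the next proposition completes Theorem 1 and proves the limit law in Theorem 3.

**Proposition 8.** $\operatorname{Var}\tilde F\ge c\mu$.

*Proof for $P=Q$.* Let $\nabla_1,\nabla_2$ denote forward differences in the two arguments of $\phi$. The Hoeffding component of $\tilde F$ belonging to two $X$-blocks $B,B'$ is
$$K=\sum_{w\text{ rare}}D(w)(\mathbf 1_{w\in B}-p_w)(\mathbf 1_{w\in B'}-p_w),$$
where $D(w)=\mathbb E\nabla_1^2\phi(\mathrm{Bin}(m-2,p_w),\mathrm{Bin}(m,p_w))$, with independent binomials. Orthogonality gives $\operatorname{Var}\tilde F\ge\binom m2\mathbb EK^2$. Also,
$$K=\sum_{w\text{ rare},\ w\in B,\ w\in B'}D(w)+O(\ell^2L^3/n).\tag{9}$$

There is a largest $j$ with $\nabla_1^2\phi(j,r)\ne0$. Replacing $\phi$ by $-\phi$ if necessary, assume that this value is positive. With $t=mp_w\asymp x_w$, we have uniformly over rare words
$$D(w)=\sum_{j<r}(1+o(1))\,e^{-t}\frac{t^j}{j!}\big(\nabla_1^2\phi(j,r)+O(e^{-t/2})\big).$$
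So there is a constant $\Lambda_0$ such that $D(w)\ge ce^{-x_w}$ whenever $x_w\ge\Lambda_0$.

Let $Z_\Lambda$ count the words of $\mathcal C_\Lambda$ contained in both blocks. In this paragraph, constants do not depend on $\Lambda$. Lemma 5 gives
$$c\ell^2\Lambda/n\le\mathbb EZ_\Lambda\le\ell^2\Lambda/n.$$
For each $d$, the numbers $P_d(w,w')$ with $w,w'\in\mathcal C_\Lambda$ sum to $1$. By (5), each is at most $C(\Lambda/n)(\theta^{|d|}+\Lambda/n)$. Since $p_{ww'}\le\ell\sum_{|d|<\ell}P_d(w,w')$, Minkowski's inequality gives
$$\mathbb EZ_\Lambda^2=\sum_{w,w'\in\mathcal C_\Lambda}p_{ww'}^2\le C\ell^2\Lambda/n.$$
Hence $\Pr(Z_\Lambda>0)\ge c\ell^2\Lambda/n$.

Fix $\Lambda$ much larger than $\Lambda_0$. Then the event $\{Z_\Lambda>0,\ Z_{\Lambda_0}=0\}$ has probability at least $\ell^2/n$. On this event every term of the sum in (9) is nonnegative, and one is at least $ce^{-\Lambda}$. Thus $\operatorname{Var}\tilde F\ge cm^2\ell^2/n\ge cn$.

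*Proof for $P\ne Q$.* The matrix $[\sqrt{P(u,v)Q(u,v)}]$ on the common letters is substochastic. If its spectral radius were $1$, it would have a stochastic irreducible class. Equality in Cauchy–Schwarz and irreducibility would then force $P=Q$. So the spectral radius is less than $1$. By continuity, for some $s<1/2$,
$$\mu\le\sum_w(x_wy_w)^s=O(n^{2s}).$$
Decrease $\varepsilon$ so that $\mu=o(m)$.

For rare $w,w'$, put $t=(1-p_w)(1-p_{w'})$. Then
$$\operatorname{Cov}(A_w,A_{w'})=(t+\gamma_{ww'})^m-t^m.\tag{10}$$
By convexity this is at least $-mt^{m-1}p_wp_{w'}$, which is at least $-\mathbb EA_w\mathbb EA_{w'}/m$. If either word is frequent, the covariance is zero. The same holds for $Y$, so
$$\operatorname{Var}\tilde J\ge\sum_w\operatorname{Var}(A_wA_w')-C\mu^2/m\ge c\Sigma-o(\mu),$$
where $\Sigma$ is the sum of $\mu_w$ over words with $\min(x_w,y_w)<1$.

It remains to show that $\Sigma\ge c\mu$. Let $H(t)$ count the words that contain a branching letter and satisfy $\min(P(w),Q(w))\ge1/t$. At each branching letter, fix two distinct closed walks of equal length. Insert either walk at the first branching letter of a word. The new word determines both the original word and the choice. Thus $H(C_1n)\ge2H(n)$ for some constant $C_1$, and
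$$H(n)\le H(C_1n)-H(n)\le C_1^2\Sigma.$$
With (7), this gives $\mu\le C\Sigma+O(L^{2|\mathcal A|})$. ∎

## 5. The variance for equal sources

### Central overlaps

This subsection also applies when $P\ne Q$. The *shape* of an overlap is the pair $(d,d')$ of differences between the left endpoints and between the right endpoints of its two intervals. Its *offset* is $s=|d|+|d'|$. A given pair $(w,w')$ has at most one overlap for each $d$.

If $w$ is the shorter word, it misses at least $s/2$ letters of $z$. By (3),
$$x_z\le C\theta^{s/2}x_w.\tag{11}$$
Separating overlapping occurrences from disjoint ones gives
$$mp_{ww'},\ m|\gamma_{ww'}|\ \le\sum_{\text{overlaps of }(w,w')}x_z+C\frac\ell nx_wx_{w'}.\tag{12}$$

Fix $\Lambda$. An overlap is *central* if its offset is at most $\Lambda$, both $x_z$ and $y_z$ lie in $[1/\Lambda,\Lambda]$, and none of $w,w',z$ is exceptional. The last condition removes only $O_\Lambda(\sqrt\mu)$ overlaps. The three words of a central overlap are rare for both strings.

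**Lemma 9.** Distinct central overlaps have distinct pairs $(w,w')$. Uniformly over central overlaps, $m\gamma_{ww'}=x_z+o(1)$, and the joint law of the numbers of $X$-blocks containing $w$ and $w'$ is within $o(1)$ of $\mathrm{Po}(x_w,x_{w'},x_z)$ in total variation.

*Proof.* Suppose $(w,w')$ has two overlaps of offset at most $\rho/2$, with left shifts $d_1<d_2$. Then $w_i=w'_{i-d_1}=w_{i+d_2-d_1}$ for $\rho<i\le|w|-2\rho$, so $w$ is exceptional.

Thus, for a pair with a central overlap, all other overlaps have offset greater than $\rho/2$. By (11), they contribute $o(1)$ to (12). Conversely, $p_{ww'}\ge p_z-\Lambda P(z)$. Lemma 5 now gives
$$(mp_w,\ mp_{w'},\ mp_{ww'})=(x_w,x_{w'},x_z)+o(1).$$
Apply the Poisson approximation to the multinomial law. ∎

### Proof of (2)

Fix rare words $w,w'$. The joint law of their indicators in a block is the product law plus $\gamma(\delta_1-\delta_0)^{\otimes2}$, with $\gamma=\gamma_{ww'}$. Keeping the marginals fixed, the covariance of their two terms in $\tilde F$ is a polynomial $\mathcal P(\gamma)$. It satisfies
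$$\mathcal P(0)=0,\qquad\mathcal P'(0)=m\sum_eD_e(w)D_e(w'),$$
where $D_e(w)$ is the mean of $\nabla_e\phi$ at the counts of $w$, with one block of string $e$ omitted.

Likewise, $\mathcal P''$ is a sum of $O(m^2)$ expectations of products of two second differences of $\phi$. Such a product vanishes unless each of $w,w'$ has a count below $r$. This has probability at most $Ce^{-c(x_w+x_{w'})}$, for every parameter between $0$ and $\gamma_{ww'}$. So the remainder $\mathcal R_{ww'}=\mathcal P(\gamma_{ww'})-\gamma_{ww'}\mathcal P'(0)$ obeys
$$|\mathcal R_{ww'}|\le C(m\gamma_{ww'})^2e^{-c(x_w+x_{w'})}.\tag{13}$$
Taking a Poisson limit in the same bound gives $|\Theta(x,x',t)|\le Ct^2e^{-c(x+x')}$. Summing over rare words,
$$\operatorname{Var}\tilde F=m\sum_e\operatorname{Var}\Big(\sum_wD_e(w)\mathbf 1_{w\in B}\Big)+\sum_{w,w'}\mathcal R_{ww'}.\tag{14}$$

**The remainder.** By (6), $\sum_wx_w^2e^{-cx_w}\le Cn$. Fix a shape of offset $s$, and suppose $w$ is the shorter word. For given $w$, the values $x_z$ sum to at most $x_w$. So (11) gives
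$$\sum_{\text{overlaps of this shape}}x_z^2e^{-c(x_w+x_{w'})}\le Cn\theta^{s/2}.\tag{15}$$
In particular, $\sum_{\mathcal O}|\Theta|=O(n)$. If $s\le\Lambda$, then by (6) the noncentral overlaps contribute at most $Cn/\Lambda+o(n)$ to (15).

Insert (12) into (13) and apply Minkowski's inequality over shapes. The last term of (12) contributes $O(\ell^2)$ in total. Hence the pairs with no central overlap contribute at most $(\epsilon_\Lambda+o(1))n$ to $\sum|\mathcal R_{ww'}|$, where $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$. The same bound holds for the noncentral part of $\sum_{\mathcal O}|\Theta|$.

There are $O_\Lambda(n)$ central overlaps. For each, Lemma 9 gives $\mathcal R_{ww'}=\Theta(x_w,x_{w'},x_z)+o(1)$ uniformly. Letting $n\to\infty$ and then $\Lambda\to\infty$ proves
$$\sum_{w,w'}\mathcal R_{ww'}=\sum_{\mathcal O}\Theta+o(n).$$

**The linear part.** For a stationary sequence $Z$, write $[Z]^2=\sum_i\operatorname{Cov}(Z_0,Z_i)$. This defines a seminorm. By (4), if $Z_i$ depends on $k$ consecutive letters, then
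$$[Z]^2\le Ck\operatorname{Var}Z_0.\tag{16}$$
The functions $g_e$ are Lipschitz and $O(e^{-x/2})$. By (16), truncating the series for $W_i^e$ at $k=L$ changes $[W^e]$ by $O(n^{-20})$. We use the truncated series for the rest of this section.

For rare nonexceptional $w$, Lemma 5 and Poisson approximation give $D_e(w)=g_e(x_w)+O(L^3/\ell)$. For frequent $w$, we have $g_e(x_w)=O(e^{-L^2/2})$. Therefore
$$\sum_wD_e(w)\mathbf 1_{w\in B}-\sum_{i\in B}W_i^e-\ell Lg_e(0)$$
is $O(L^4)$ if the block is not bad, and $O(\ell L)$ always. Its $L^2$ norm is $O(L^4)$.

By (4), $\operatorname{Var}\sum_{i\in B}W_i^e=\ell[W^e]^2+O(L^4)$ and $[W^e]^2=O(L^3)$. So the first term of (14) is $nv(n)+o(n)$. Lemma 7 now gives (2). ∎

### The size of $v(n)$

Let $\tau_i$ be the number of $k\ge1$ with $nP(X_i\cdots X_{i+k-1})\ge1$. By (3), $W_i^e=-g_e(0)\tau_i+O(1)$. Hence
$$[W^e]=|g_e(0)|\,[\tau]+O(\sqrt L),$$
where $g_1(0)=\phi(1,0)$ and $g_2(0)=\phi(0,1)$.

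Solving the Poisson equation for the chain gives
$$-\log P(X_1\cdots X_k)=kh+\mathcal M_k+O(1),$$
where $\mathcal M$ is a martingale with bounded stationary increments of variance $\sigma^2$. The stopping time $\tau_1+1$ is at most $L$, and $h\tau_1=\log n-\mathcal M_{\tau_1+1}+O(1)$.

Put $k_0=\lfloor(\log n)/h\rfloor$. Optional stopping gives $\|\tau_1-k_0\|_2=O(\sqrt L)$, and then
$$\|\mathcal M_{\tau_1+1}-\mathcal M_{k_0}\|_2^2\le C\,\mathbb E|\tau_1+1-k_0|=O(\sqrt L).$$
The sequence of shifts of $\mathcal M_{k_0}$ has seminorm $k_0\sigma+O(1)$. By (16),
$$[\tau]=\sigma h^{-2}\log n+O(L^{3/4}).$$
If $\sigma=0$, then $\mathcal M=0$ and $[\tau]=O(\sqrt L)$. This completes Theorem 3. ∎

## 6. Proof of Theorem 2

The function $\log\lambda$ is convex, analytic, and strictly decreasing in each variable. The curve $\lambda=1$ passes through $(1,0)$ and $(0,1)$. It is not a line, since $\lambda(\frac12,\frac12)<1$ by Section 4. By analyticity it is strictly convex. Consequently $0<a,b<1$, and taking midpoints gives
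$$\lambda\Big(\frac{1+a}2,\frac b2\Big)<1,\qquad\lambda\Big(\frac a2,\frac{1+b}2\Big)<1.\tag{17}$$
Put $\mu_0=n^\kappa/\sqrt{\log n}$.

**Lemma 10.** For all $x,y>0$,
$$\#\{u:1\le xP(u)<2,\ 1\le yQ(u)<2\}\le\frac{Cx^ay^b}{\sqrt{1+|\log x|}}.\tag{18}$$
Also $\mu\asymp\mu_0$. In the nonlattice case, $\mu_0^{-1}\sum_u\chi(x_u,y_u)$ converges for every continuous compactly supported $\chi$ on $(0,\infty)^2$, also when the first and last letters of $u$ are prescribed.

*Proof.* Conjugate $\mathbf P(a,b)$ by its Perron vector to obtain a stochastic matrix. Grow a word $U_k$ using this chain, but at each step append a letter only with probability $1/2$. Then $\sum_k\Pr(U_k=u)$ equals $P(u)^aQ(u)^b$ times a positive factor depending only on the end letters of $u$.

The process $Z_k=(-\log P(U_k),-\log Q(U_k))$ is Markov additive. Its drift $\bar Z$ has equal positive coordinates, by the minimality of $a+b$.

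Its asymptotic covariance matrix is nonsingular. Indeed, because of the random pauses, a direction of zero variance must be orthogonal to $\bar Z$. Zero variance in that direction would make $\log(P(u)/Q(u))$ bounded, contradicting $\lambda(\frac12,\frac12)<1$.

We use the smoothed local limit theorem given by Nagaev's spectral method [13]. If $\chi$ is a Schwartz function whose Fourier transform is supported in a small enough ball about $0$, then, uniformly in $\mathbf v$,
$$k\,\mathbb E\chi(Z_k-\mathbf v)=\mathfrak g\Big(\frac{\mathbf v-k\bar Z}{\sqrt k}\Big)\int\chi+o(1),\tag{19}$$
where $\mathfrak g$ is the limiting Gaussian density. This follows by Fourier inversion from the second-order expansion of the leading eigenvalue of $\frac12(\mathrm{Id}+\mathbf P(a+i\omega_1,b+i\omega_2))$. Prescribing the end letters multiplies the main term by a constant.

In the nonlattice case, this matrix has spectral radius below $1$ for all $\omega\ne0$. Then (19) holds whenever the Fourier transform has compact support. By the usual approximation, it also holds for continuous compactly supported $\chi$.

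Taking $\chi\ge0$ in (19) shows that $Z_k$ lies in any given unit ball with probability $O(1/k)$. If $Z_k$ is near $\mathbf v$, one of the two halves of the walk deviates from its mean by at least $|\mathbf v-k\bar Z|/2-C$. Condition on the middle state. Apply Chebyshev's inequality to that half, and the $O(1/k)$ bound to the other. This gives
$$\Pr(|Z_k-\mathbf v|\le1)\le C\min\big((1+k)^{-1},|\mathbf v-k\bar Z|^{-2}\big).\tag{20}$$
The sum over $k$ is $O((1+|\mathbf v|)^{-1/2})$, which proves (18). Summing (18) over dyadic ranges gives $\mu\le C\mu_0$, because $0<a,b<1$.

For the lower bound, multiply a nonzero admissible $\chi\ge0$ by $R^2-|\cdot|^2$, with $R$ large. The product is admissible, has positive integral, and is nonpositive outside a ball. Apply (19) at $\mathbf v=(\log n,\log n)$ to the $\asymp\sqrt{\log n}$ values of $k$ with $|\mathbf v-k\bar Z|\le\sqrt k$. We obtain at least $c\mu_0$ words with $x_u\asymp y_u\asymp1$.

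The last claim follows by summing (19) over $k$, with (20) providing domination. ∎

For an overlap, put
$$\Psi=x_ze^{-c(x_w+x_{w'})}\min(1,y_w,y_{w'}),$$
and define $\Psi'$ by exchanging the sources. The corresponding summand in (1) is at most $C(\Psi+\Psi')$.

In the block model,
$$\operatorname{Cov}(A_wA_w',A_{w'}A_{w'}')=\operatorname{Cov}(A_w,A_{w'})\,\mathbb E[A_w'A_{w'}']+\mathbb EA_w\,\mathbb EA_{w'}\operatorname{Cov}(A_w',A_{w'}').$$
By (10), $|\operatorname{Cov}(A_w,A_{w'})|\le Cm|\gamma_{ww'}|e^{-c(x_w+x_{w'})}$. Now apply (12). The absolute value of the full covariance is at most $C\sum(\Psi+\Psi')$, summed over the overlaps of $(w,w')$, plus
$$C\frac\ell nx_wx_{w'}e^{-c(x_w+x_{w'})}\min(1,y_w,y_{w'})$$
and its symmetric counterpart.

These extra terms are negligible. By (17), choose $0<s<(1+a)/2$ with $\lambda(s,b/2)<1$. The sum of the displayed terms over all pairs is at most
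$$C\frac\ell n\Big(\sum_wx_w^sy_w^{b/2}\Big)^2=O(\ell n^{2s+b-1}).$$
Since $2s+b-1<\kappa$, this is $o(\mu_0)$ for small $\varepsilon$. The symmetric terms are treated in the same way.

Next write $z=\alpha u\alpha'$, where $u$ occupies the intersection of the two intervals. The words $\alpha,\alpha'$ may be empty, and each such triple corresponds to at most four overlaps. Put
$$\xi=\sqrt{P(\alpha)P(\alpha')},\qquad\xi'=\sqrt{Q(\alpha)Q(\alpha')}.$$
By positivity of the matrices, $x_z\asymp\xi^2x_u$, $\sqrt{x_wx_{w'}}\asymp\xi x_u$ and $\sqrt{y_wy_{w'}}\asymp\xi'y_u$. Hence
$$\Psi\le C\xi\min(1,\xi x_u)\min(1,\xi'y_u).$$

Group overlaps by $\alpha,\alpha'$ and the integers $i,j$ for which $\xi x_u\in[2^i,2^{i+1})$ and $\xi'y_u\in[2^j,2^{j+1})$. By (18), the sum of $\Psi$ over one group is at most
$$C\mu_0\,\xi^{1+a}(\xi')^b\,2^{\min(i,0)-ai}\,2^{\min(j,0)-bj}\,(1+|i|+|\alpha\alpha'|).\tag{21}$$
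The coefficients of $\mu_0$ do not depend on $n$. They are summable over $i,j$ because $0<a,b<1$, and over $\alpha,\alpha'$ by (17). The same argument applies to $\Psi'$.

For large $\Lambda$, any fixed finite set of groups consists of central overlaps, apart from $O_\Lambda(\sqrt\mu)$ exceptions. So the noncentral overlaps contribute at most $(\epsilon_\Lambda+o(1))\mu_0$ to the sum in (1), where $\epsilon_\Lambda\to0$. The same bound holds for the contribution to $\operatorname{Var}\tilde J$ of pairs without a central overlap.

There are $O_\Lambda(\mu_0)$ central overlaps. For each, Lemma 9 shows that the covariance equals the summand in (1) up to a uniform $o(1)$. Thus $\operatorname{Var}\tilde J$ differs from that sum by $o(\mu_0)$, and the sum is $O(\mu_0)$. Lemma 7 and Proposition 8 give (1) and the order of the variance. The order of the mean follows from Theorem 1(a) and Lemma 10.

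Finally, fix the shape, $\alpha$, $\alpha'$ and the end letters of $u$. The summand in (1) is then a fixed continuous function of $(x_u,y_u)$. The nonlattice assertion follows from Lemma 10 and the domination (21). ∎

## 7. Proof of Theorem 4

**(a)** Here $W_i^e$ is deterministic, so $v(n)=0$. Also $\Theta(x,x',t)=e^{-x-x'}(e^t-1-t)$.

There are $n/x_k$ words $z$ of length $k$. If $k>i+j$, each carries $\nu_{ij}$ overlaps with $|w|=k-i$ and $|w'|=k-j$. So (2) gives the stated series, restricted to $k>i+j$.

For fixed $i,j$, the omitted terms sum to $o(1)$, and the sum over all $k$ is $O(\nu_{ij}q^{-\max(i,j)})$. Dominated convergence removes the restriction.

**A renewal formula.** For $R_n$ we have $g_1(x)=xe^{-x}$ and $g_2=0$. For $J_n$ we have $g_1=g_2=e^{-x}(1-e^{-x})$. So it suffices to study $[W^1]^2$.

Put $G(t)=g_1(e^t)$. Its transform $\hat G(s)=\int G(t)e^{-st}dt$ is $\Gamma(1-s)$ for $R_n$ and $(1-2^s)\Gamma(-s)$ for $J_n$.

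Let $\zeta_v=-\log\pi_v$. Let $S_j$ be a random walk from $0$ with steps distributed as $\zeta=\zeta_{X_0}$, independent of $X_0$. Define
$$H(t)=\sum_{j\ge0}\mathbb EG(t-S_j),\quad\psi_v(t)=H(t-\zeta_v)-\mathbb EH(t-\zeta),\quad u_v(t)=\sum_{i\ge0}\mathbb E\psi_v(t-S_i).$$
The functions $H,\psi_v$ and their first derivatives are $O(\min(1,e^t))$.

Set $t=\log n$ and $\mathsf D=\mathbb E(\cdot\mid X_{\le0})-\mathbb E(\cdot\mid X_{<0})$. Orthogonality of martingale differences gives $[W^1]^2=\|\sum_i\mathsf DW_i^1\|_2^2$. We have $\mathsf DW_i^1=0$ for $i>0$, and for $i\ge0$,
$$\mathsf DW_{-i}^1=\psi_{X_0}(t-\zeta_{X_{-1}}-\cdots-\zeta_{X_{-i}}).$$
Therefore
$$[W^1]^2=\mathbb E\Big(\sum_{i\ge0}\psi_{X_0}(t-S_i)\Big)^2=\sum_v\pi_v\sum_{i\ge0}\mathbb E\big[\psi_v(2u_v-\psi_v)\big](t-S_i).\tag{22}$$
With $\lambda(s)=\sum_v\pi_v^{1+s}$, we have for $0<\Re s<1$
$$\hat\psi_v(s)=\hat G(s)\frac{\pi_v^s-\lambda(s)}{1-\lambda(s)},\qquad\hat u_v(s)=\hat G(s)\frac{\pi_v^s-\lambda(s)}{(1-\lambda(s))^2}.\tag{23}$$

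**(b)** Since $\Re(1-\lambda(i\omega))=\sum_v\pi_v(1-\cos\omega\zeta_v)$, the non-Liouville hypothesis gives $|1-\lambda(i\omega)|\ge c|\omega|^{-C}$ for $|\omega|\ge1$. The only zero is at $\omega=0$, where the first fraction in (23) has a removable singularity. In the rational case, that fraction is smooth and periodic on the imaginary axis.

In both cases, the formula for $\hat\psi_v(i\omega)$ defines a Schwartz function. Its inverse Fourier transform and $\psi_v$ are both bounded solutions of
$$\psi(t)-\mathbb E\psi(t-\zeta)=G(t-\zeta_v)-\mathbb EG(t-\zeta)$$
that vanish at $-\infty$. Iterating the equation shows that they coincide.

Hence $\psi_v$ is a Schwartz function, and $u_v$ is bounded and continuous. By (22), $v(n)=O(1)$, so Theorem 3 gives $\operatorname{Var}F\asymp n$.

In the irrational case, the key renewal theorem shows that (22) converges. For the overlap sum, write $z=\alpha u\alpha'$ as in Section 6, and fix the shape, $\alpha$ and $\alpha'$. The sum of $\Theta$ over $u$ has the form $n\sum_{k\ge1}\mathbb EK(t-S_k)$, where $K$ is continuous and $O(e^{-|t|})$. The key renewal theorem and the domination (15) show that $n^{-1}\sum_{\mathcal O}\Theta$ converges. So $\operatorname{Var}F/n$ converges, and the limit is positive by Theorem 3.

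**(c)** Let $(\pi_1,\pi_2)=(p,1-p)$ and $0<\beta<1$. Suppose that $\operatorname{Var}F=O(n\log^\beta n)$. By (2), (22) and Jensen's inequality, $u_1(\log n)=O(\log^{\beta/2}n)$.

Since $u_1'(t)=O(1+t)$ for $t\ge0$, it follows that $u_1(t)=O((1+t)^{\beta/2})$ for all $t\ge0$. Also $u_1(t)=O(e^t)$ for $t\le0$. Hence
$$\mathcal B(p):=\sup_{0<\Re s<1/2}(\Re s)^{1+\beta/2}|\hat u_1(s)|<\infty.$$
We show that $\mathcal B=\infty$ on a residual set.

Take $p_0\ne1/2$ such that $\log p_0/\log(1-p_0)$ is rational. Such parameters are dense, since this ratio is continuous and strictly monotone. At $p_0$, choose $\omega_0>0$ with $\omega_0\zeta_v=2\pi k_v$ for integers $k_1,k_2$.

We have $\hat G(i\omega_0)\ne0$. For $R_n$ this is clear. For $J_n$, vanishing would make $p_0$ and $1-p_0$ distinct negative rational powers of $2$. Their sum would then have negative $2$-adic valuation, whereas it equals $1$.

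For $p\ne p_0$ near $p_0$, put
$$\omega=\frac{2\pi}h\sum_v\pi_vk_v,\qquad\vartheta_v=\omega\zeta_v-2\pi k_v,\qquad\eta=|\vartheta_1|.$$
Then $\sum_v\pi_v\vartheta_v=0$. Strict monotonicity of $\zeta_1/\zeta_2$ gives $\eta>0$. As $p\to p_0$, we have $\eta\to0$ and $\omega\to\omega_0$. At $s=\eta^2+i\omega$,
$$\pi_v^s=1-i\vartheta_v+O(\eta^2),\qquad\lambda(s)=1+O(\eta^2).$$
By (23), $|\hat u_1(s)|\ge c\eta^{-3}$, with $c$ depending on $p_0$. Thus $\mathcal B(p)\ge c\eta^{\beta-1}\to\infty$.

For every integer $k$, the set $\{\mathcal B>k\}$ is open and contains a punctured neighbourhood of each such $p_0$. It is therefore open and dense. Intersecting over $k$, over rational $\beta\in(0,1)$ and over the two statistics proves (c). ∎
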